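\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bS}{{\mathbb S}}
\newcommand{\tS}{\widetilde{\mathbb S}}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\F}{{\cal F}}
\newcommand{\X}{{\cal X}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\Loc}{{\rm Loc}_1}
\newcommand{\GL}{{\rm GL}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Spectral description of non-commutative framed local systems\\ by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Let $R$ be a ring, and $\Gamma$ a $\GL_m$-graph on a decorated surface $\bS$. For a skew field $R$, Goncharov and Kontsevich proved that flat $R$-line bundles on $\Gamma$ form an open substack of the stack $\X_{m,\bS}$ of rank $m$ framed local systems. Their proof deforms the zig-zags of $\Gamma$ and follows a category of dg-sheaves through the deformation. \vskip 2mm

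We give a direct proof. The local system is the cokernel of the Kasteleyn operator on the universal cover. Each cusp provides a matching which makes this operator triangular. \vskip 2mm

The proof works over any ring, and describes the image by one transversality condition per face.
\end{abstract}

\section{Introduction}

{\bf Summary}. We reprove the spectral description of framed local systems \cite[Theorem 1.11]{GKo} for all $\GL_m$-graphs. It is stated, in a sharper form, as Theorem \ref{MT}. The proof occupies Sections \ref{S2} and \ref{S3}, and uses only linear algebra and elementary topology of surfaces. Section \ref{S2} constructs a matching with no infinite alternating paths. Section \ref{S3} uses it to solve a system of linear equations.

Section \ref{S4} is not needed for the proof. There we deduce the description of generic triples of flags, calculate the monodromy around the punctures, and check that the open substack is dense.

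\subsection{Framed local systems and line bundles on bipartite graphs}

\paragraph{1. Framed local systems.}
Let $R$ be an associative ring with unit. A {\it line} is a free left $R$-module of rank one. A {\it flag} in a module $V$ is a filtration $V=\F^0\supset\ldots\supset\F^m=0$ whose quotients $\gr^j\F:=\F^j/\F^{j+1}$ are lines.

A {\it decorated surface} $\bS$ is obtained from a compact connected oriented surface by deleting a finite non-empty set of {\it marked points}, at least one on each boundary component. The interior ones are called {\it punctures}, and the others {\it special points}. Denote by $\tS$ the universal cover, and by $\pi$ its deck group. The lifts of marked points are called {\it cusps}.

We assume that $\bS$ admits an ideal triangulation.\footnote{This loses nothing. The other surfaces have at most two cusps. For them Lemma \ref{labels} shows that there are no free vertices in the sense of Section \ref{S2.2}, so Proposition \ref{key} is vacuous, and the rest of the proof of Theorem \ref{MT} is unchanged.} Then $\tS$ is realized as a convex domain in the hyperbolic plane, with geodesic boundary and with the cusps at infinity. Its closure is a closed disc, and the boundary circle of this disc orders the cusps cyclically.

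Passing to flat sections over $\tS$, a {\it framed local system} of rank $m$ becomes an $R$-module $V$ with an action of $\pi$, and a flag $\F_s$ for each cusp $s$, such that $g\F_s=\F_{gs}$ for $g\in\pi$. These objects form a groupoid $\X_{m,\bS}$.

\paragraph{2. $\GL_m$-graphs.}
Let $\Gamma\subset\bS$ be a finite bipartite graph, with $\bullet$- and $\circ$-vertices, and $\tG\subset\tS$ its preimage. The graph may have {\it legs}, that is, edges going from a vertex to the boundary. The boundary end of a leg is not counted as a vertex. Inserting two-valent vertices if needed, we assume that all legs start at $\circ$-vertices. A {\it face} is a component of the complement to the graph.

In each corner at a vertex $v$, draw an arc joining the midpoints of the two edges of the corner. These arcs form a polygon around $v$. Orient them so that $\bullet$-vertices are on the right and $\circ$-vertices on the left. The arcs assemble into oriented curves, the zig-zag {\it strands}, which cross exactly at the midpoints of edges. The two strands crossing on a leg are prolonged to the boundary. We say that $v$ {\it lies on} the strands which form its polygon.

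\begin{definition}[{\cite{G}, \cite[Definition 5.2]{GKo}}]\label{def}
The graph $\Gamma$ is a $\GL_m$-graph if the following holds.
\begin{enumerate}
\item On some finite cover of $\bS$, each strand is a simple loop around a puncture or a simple arc around a special point, cutting off on its right a disc with no other marked point. Each marked point has $m$ such strands.
\item There are no parallel bigons or half-bigons: on $\tS$, the two half-strands going out of a crossing never meet again, and do not end on the same boundary interval.\footnote{The two sides of a bigon are homotopic, so bigons are detected on the universal cover, as in \cite{G}. The requirements on the rank and the homotopy type of $\Gamma$ made in \cite{GKo} will not be used.}
\end{enumerate}
\end{definition}

From now on vertices, edges, faces and strands are those of $\tG$. By condition 1, a strand $\gamma$ is a simple non-closed curve. The closed domain $D_\gamma$ on its right, called the {\it disc} of $\gamma$, has a single point at infinity, which is a cusp $s$. We call $\gamma$ an {\it $s$-strand}.

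The strands cut $\tS$ into regions: a polygon around each vertex, one region in each face, and a small triangle at the end of each leg. The {\it label} of a vertex or a face $x$ is the formal sum of cusps
$$
a(x)=\sum_s a_s(x)[s],\qquad a_s(x):=\#\{\mbox{$s$-strands whose disc contains the region of $x$}\}.
$$
We will see that the label of a face has degree $\sum_s a_s=m$.

\paragraph{3. The theorem.}
For a framed local system $V$ and a finite sum $a=\sum a_s[s]$ with $0\le a_s\le m$, set
$$
\rho_a: V\lra\bigoplus_s V/\F_s^{a_s},\qquad \F^a:={\rm Ker}\,\rho_a=\bigcap_s\F_s^{a_s}.
$$
We call $V$ {\it $\Gamma$-generic} if $\rho_{a(f)}$ is an isomorphism for every face $f$. There are finitely many faces modulo $\pi$. So this asks for finitely many $m\times m$ matrices to be invertible, and is an open condition.

A {\it flat line bundle} $L$ on $\Gamma$ consists of a line at each vertex and an isomorphism, the parallel transport, along each edge joining two vertices. The spectral surface $\Sigma_\Gamma$ of \cite{GKo} is a thickening of $\Gamma$, so flat line bundles on $\Sigma_\Gamma$ and on $\Gamma$ are the same. Pull $L$ back to $\tG$. The {\it Kasteleyn operator} ${\rm K}$ sends a vector at a $\bullet$-vertex $b$ to the sum of its parallel transports along the edges at $b$. Set
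\begin{equation}\label{R}
V:={\rm Coker}\Bigl({\rm K}:\bigoplus_{\bullet\text{-vertices }b}L_b\lra\bigoplus_{\circ\text{-vertices }w}L_w\Bigr),
\qquad
\F_s^j:=\sum_{a_s(w)\geq j}\iota_w(L_w),
\end{equation}
where $\iota_w:L_w\to V$ is the natural map. The group $\pi$ acts on these data. We denote them by ${\cal R}(L)$.

\begin{theorem}\label{MT}
For any ring $R$ and any $\GL_m$-graph $\Gamma$ on $\bS$, the functor ${\cal R}$ is an equivalence from the first of the following groupoids to the second:
\begin{enumerate}
\item The groupoid $\Loc(\Sigma_\Gamma)=\Loc(\Gamma)$ of flat $R$-line bundles.
\item The full subgroupoid of $\X_{m,\bS}$ formed by the $\Gamma$-generic framed local systems.
\end{enumerate}
In particular, ${\cal R}$ is a canonical open embedding $\Loc(\Sigma_\Gamma)\hookrightarrow\X_{m,\bS}$.
\end{theorem}

Formulas (\ref{R}) involve no choices, so the embeddings are compatible with the action of the mapping class group. The proof never uses a basis of a line. Over commutative rings we may therefore allow invertible modules as lines, and we get an open embedding of algebraic stacks over ${\mathbb Z}$.

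\subsection{The method}

\paragraph{1. Idea of the proof.}
The module $V$ has a generator at each $\circ$-vertex and a relation at each $\bullet$-vertex. Given a cusp $s$, we match the relations with all generators but $m$, one on each $s$-strand. Each relation eliminates its generator. The main point is that elimination terminates, although $\tG$ is usually infinite. The $m$ surviving generators form a basis adapted to $\F_s$. Transversality is trivial for the face containing $s$, and it propagates from face to face.

\paragraph{2. Comments.}
The proof in \cite[Section 7]{GKo} introduces a category of admissible dg-sheaves. It shows that this category is invariant under bigon and triangle moves, using the classification of representations of the quivers $A_3$ and $D_4$ over a skew field. Then it deforms the strands to concentric circles and identifies the categories at the two ends. None of these steps is needed here. In the commutative case the sheaf-theoretic approach is that of \cite{STWZ}; see also \cite{CL}.

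For graphs coming from ideal triangulations there are explicit constructions, going back to \cite{FG}; for non-commutative coefficients see \cite[Section 1.1]{GKo}, \cite{KR}, \cite{Ki}. In \cite[Theorem 5.4]{GKo} they are transported to other graphs by two by two moves; the connectivity of ideal webs under these moves is addressed in \cite[Section 2]{Li}. The moves are only birational, so this route does not give a functor on the whole of $\Loc(\Gamma)$.

Several ingredients of our proof are borrowed. Formulas (\ref{R}) for a triangle, and the definition of the inverse functor, are from \cite[Sections 1.1, 5.1]{GKo}. Vectors and relations on a reduced graph in a disc, and their reconstruction by intersecting subspaces, are studied in \cite{AGPR}, which is the closest in spirit to Section \ref{S3}. On a torus, the sheaf construction is identified with the Kasteleyn cokernel in \cite{TWZ}. Lemma \ref{order} is the analog of the proper ordering of consistent dimer models \cite{Gu}, \cite{IU}. Our matching is a version of the downstream wedge matchings of \cite{MS} and the corner matchings of \cite{Gu}. For finite graphs in a disc, acyclic matchings are familiar as acyclic perfect orientations \cite{PSW}.

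What we add is the use of these ideas on the universal cover, the termination argument of Proposition \ref{key}, and the resulting proof of Theorem \ref{MT}. No result of the cited papers is assumed.

\section{Zig-zag strands and matchings}\label{S2}

\subsection{Labels and cyclic orders}

The {\it cusps of an edge} are the cusps of the two strands crossing on it. The {\it cusps of a vertex} are the cusps of the strands in its corners.

\begin{lemma}\label{labels}
i) The $s$-strands are disjoint, and their discs are nested. Number them $\gamma_{s,0},\ldots,\gamma_{s,m-1}$, starting from the largest disc. Then $a_s=j$ at the $\circ$-vertices of $\gamma_{s,j}$, and $a_s=j+1$ at its $\bullet$-vertices.

ii) The cusps $p,q$ of an edge are distinct. If $w$ is the $\circ$-end of the edge, the two adjacent faces have labels $a(w)+[p]$ and $a(w)+[q]$. If the edge has a $\bullet$-end $b$, then
\begin{equation}\label{edge}
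a(b)=a(w)+[p]+[q].
\end{equation}

iii) The labels of $\circ$-vertices, faces and $\bullet$-vertices have degrees $m-1$, $m$ and $m+1$.
\end{lemma}

\begin{proof}
i) Suppose that two $s$-strands cross. If $s$ lies over a special point, they end on the same boundary interval. If $s$ lies over a puncture, some deck transformation fixing $s$ shifts both of them forward, so they cross again. Definition \ref{def} forbids both. Thus the discs, which all contain $s$ and no other cusp, are nested. A $\circ$-vertex of a strand is just outside its disc, and a $\bullet$-vertex just inside.

ii) By i), $p\ne q$. Of the four regions around the crossing, that of $w$ is in neither of the two discs, that of $b$ is in both, and each face is in exactly one.

iii) The face containing a cusp $s$ has label $m[s]$. By ii), adjacent faces have labels of the same degree, and this degree determines the other two.
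\end{proof}

\begin{lemma}\label{order}
The corners at a vertex $v$ have pairwise distinct cusps. The cyclic order of the corners around $v$ agrees with the cyclic order of their cusps.
\end{lemma}

\begin{proof}
For each edge at $v$, go from $v$ to its midpoint, and then follow the strand which leaves the polygon of $v$ there. We get simple paths $\eta_1,\ldots,\eta_k$, cyclically ordered at $v$, one for each corner. Two consecutive paths follow the two half-strands going out of one crossing. So they meet only at $v$.

We claim that any two of the paths meet only at $v$. Otherwise initial segments of some $\eta_i$ and $\eta_j$ bound a compact disc $B$. Choose it so that the number of paths starting into the interior of $B$ is minimal. Since $\eta_i$ and $\eta_j$ are not consecutive, a neighbour $\eta_l$ of $\eta_i$ starts into $B$. It has to leave $B$, and it cannot meet $\eta_i$. So it first hits $\partial B$ on $\eta_j$. Then $\eta_l$ and $\eta_j$ bound a disc into which fewer paths start, a contradiction.

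Hence the paths follow distinct strands. These have distinct cusps, since by Lemma \ref{labels}(i) a vertex lies on at most one strand with a given cusp. Being disjoint, the paths arrive at the boundary circle in the cyclic order in which they left $v$. Each arrives either at its cusp, or at the boundary interval next to its cusp, always on the same side. This gives the second claim.
\end{proof}

\subsection{The matching assigned to a cusp}\label{S2.2}

\paragraph{1. Descents.}
Fix a cusp $s$. Order the other cusps linearly, going counterclockwise from $s$. A vertex is {\it free} if it lies on no $s$-strand.

Look along an edge $e$ from one of its vertices, and let $r(e)$ and $l(e)$ be the cusps of the corners on the right and on the left. The two strands exchange sides at the midpoint, so we get the same $r(e)$ and $l(e)$ from either end. We call $e$ a {\it descent} if both cusps differ from $s$, and $r(e)>l(e)$.

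By Lemma \ref{order}, a non-free vertex has no descents. A free vertex has exactly one, and {\it the cusps of this descent are the least and the greatest cusps of the vertex}.

A leg is never a descent. Indeed, the disc of the strand in the right corner contains the face to the right of the leg, and not the face to the left. So $r(e)$ is the right end of the boundary interval hit by the leg. Similarly $l(e)$ is its left end, which is the next cusp counterclockwise.

Therefore the descents form a perfect matching of the free vertices.

\paragraph{2. Alternating paths.}
An {\it alternating path} is a path $w_0,b_0,w_1,b_1,\ldots$ through free vertices, starting at a $\circ$-vertex, in which the edges $w_nb_n$ are descents and the edges $b_nw_{n+1}$ are not. Vertices are allowed to repeat.

\begin{proposition}\label{key}
There are no infinite alternating paths.
\end{proposition}

\begin{proof}
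Suppose that there is one. Let $P_n<Q_n$ be the cusps of the descent $w_nb_n$, and $p_n<q_n$ the cusps of the edge $b_nw_{n+1}$. Since a descent carries the extreme cusps of both its vertices,
\begin{equation}\label{nest}
P_n,\,P_{n+1}\ \le\ p_n<q_n\ \le\ Q_n,\,Q_{n+1}.
\end{equation}
Applying (\ref{edge}) to the two edges of the path at $w_{n+1}$, we get
\begin{equation}\label{spread}
a(b_{n+1})=a(b_n)-[p_n]-[q_n]+[P_{n+1}]+[Q_{n+1}].
\end{equation}
So each step replaces a pair of cusps in the label by a pair enclosing it. \vskip 2mm

1. {\it The path visits finitely many vertices.}
By (\ref{nest}), (\ref{spread}) and induction, every label $a(b_n)$ contains a cusp $\le P_0$ and a cusp $\ge Q_0$. Take a geodesic $c$ from $s$ to a cusp, or to a point of $\partial\tS$, lying strictly between $P_0$ and $Q_0$. Each $b_n$ lies in two discs whose cusps are strictly on opposite sides of $c$. So for one of them $b_n$ lies in the {\it tip} of the disc, by which we mean its intersection with the closed side of $c$ not containing its cusp.

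A tip has no points at infinity, so it is compact. It is empty unless the disc meets $c$. Near a cusp at its end, $c$ stays in a single face. So $c$ meets finitely many regions, and hence, by Lemma \ref{labels}(iii), finitely many discs. Thus all $b_n$ lie in a compact set, which contains finitely many vertices. \vskip 2mm

2. {\it The path cannot repeat a vertex $b_n$.}
If it does, there is a periodic alternating path. For this path, let $t$ be the greatest of the $Q_n$. By (\ref{nest}), the cusps $p_n$ and $P_{n+1}$ differ from $t$, and $q_n=t$ implies $Q_{n+1}=t$. So (\ref{spread}) shows that $a_t(b_n)$ never decreases. Being periodic, it is constant.

Therefore $Q_{n+1}=t$ implies $q_n=t$, which by (\ref{nest}) implies $Q_n=t$. Going backwards around the period, we see that $t$ is a cusp of every edge of the path. By Lemma \ref{order}, each vertex of the path has just one corner with the cusp $t$, so the path turns around this corner. Hence it follows a closed strand. But there are no closed strands on $\tS$.
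\end{proof}

\section{Spectral description of framed local systems}\label{S3}

\subsection{From line bundles to framed local systems}

Let $L$ be a flat line bundle on $\Gamma$, and let $V$ and $\F_s$ be given by (\ref{R}).

\begin{proposition}\label{flag}
For each cusp $s$, the filtration $\F_s$ is a flag. For each $\circ$-vertex $w$ on $\gamma_{s,j}$, the map $\iota_w$ induces an isomorphism $L_w\to\gr^j\F_s$.
\end{proposition}

\begin{proof}
Pick any $\circ$-vertex $u_j$ on each strand $\gamma_{s,j}$. The vertices along a strand are distinct by Lemma \ref{order}, and their colours alternate. If the strand ends on the boundary, its first and last vertices are $\circ$-vertices. Match each $\bullet$-vertex of $\gamma_{s,j}$ with its neighbour along the strand on the side away from $u_j$. Together with the descents, this matches all $\bullet$-vertices with all $\circ$-vertices other than $u_0,\ldots,u_{m-1}$.

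Write $w\to w'$ if $w$ is matched with $b$, and $w'$ is the end of one of the other edges at $b$. By (\ref{edge}) there are three possibilities:
\begin{itemize}
\item $w$ is free, and $a_s(w')=a_s(w)$;
\item $w$ lies on $\gamma_{s,j}$, and $w'$ is the next $\circ$-vertex of this strand towards $u_j$, so $a_s(w')=a_s(w)$;
\item $w$ lies on $\gamma_{s,j}$, the edge $bw'$ is not on this strand, and $a_s(w')=a_s(w)+1$.
\end{itemize}
There is no infinite chain $w_0\to w_1\to\cdots$. Indeed, along such a chain $a_s$ is non-decreasing and bounded, so eventually constant. After that the chain cannot visit an $s$-strand, for it would be led to some $u_j$ and stop. So its tail is an infinite alternating path, contrary to Proposition \ref{key}.

We can therefore use induction along the arrows. If $w$ is matched with $b$, the relation at $b$ expresses each vector of $L_w$ through vectors of the $L_{w'}$ with $w\to w'$, since the transport $L_b\to L_w$ is invertible. By induction,
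$$
\iota_w(L_w)\subset\sum_{j\ge a_s(w)}\iota_{u_j}(L_{u_j}).
$$
The same induction defines a linear map $\sigma:\bigoplus_wL_w\to\bigoplus_jL_{u_j}$. It is the identity on each $L_{u_j}$, and for $w$ matched with $b$ it is determined on $L_w$ by the condition $\sigma{\rm K}(L_b)=0$. Every $b$ is matched, so $\sigma{\rm K}=0$. Thus the surjection $\bigoplus_jL_{u_j}\to V$ has a left inverse. Since $a_s(u_j)=j$, we conclude that
$$
V=L_{u_0}\oplus\ldots\oplus L_{u_{m-1}},\qquad \F_s^j=L_{u_j}\oplus\ldots\oplus L_{u_{m-1}}.
$$
The $u_j$ were arbitrary, so both claims follow.
\end{proof}

So ${\cal R}(L)$ is a framed local system of rank $m$. To prove that it is generic, we need one observation, valid for any framed local system.

\begin{lemma}\label{ext}
Let $a_p<m$. Then $\rho_{a+[p]}$ is an isomorphism if and only if $\rho_a$ is surjective and the projection $\F^a\to\gr^{a_p}\F_p$ is an isomorphism.
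\end{lemma}

\begin{proof}
The target of $\rho_{a+[p]}$ contains the submodule $\gr^{a_p}\F_p$. The quotient is the target of $\rho_a$, and the preimage of this submodule in $V$ is $\F^a$.
\end{proof}

\begin{proposition}\label{generic}
The framed local system ${\cal R}(L)$ is $\Gamma$-generic. For every $\circ$-vertex $w$, the map $\iota_w:L_w\to\F^{a(w)}$ is an isomorphism.
\end{proposition}

\begin{proof}
Take an edge at $w$, with cusps $p,q$, and put $a=a(w)$. By (\ref{R}), $\iota_w(L_w)\subset\F^a$. By Proposition \ref{flag}, both compositions
$$
L_w\lra\F^a\lra\gr^{a_p}\F_p,\qquad L_w\lra\F^a\lra\gr^{a_q}\F_q
$$
are isomorphisms. Suppose that $\rho_{a+[p]}$ is an isomorphism. By Lemma \ref{ext} and the first composition, $\rho_a$ is surjective and $L_w\to\F^a$ is an isomorphism. By the second composition and Lemma \ref{ext}, $\rho_{a+[q]}$ is an isomorphism.

So the invertibility of $\rho_{a(f)}$ passes from a face to any adjacent face. For the face containing a cusp $s$, the map $\rho_{m[s]}$ is the identity. Both claims follow.
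\end{proof}

\subsection{From framed local systems to line bundles}

\paragraph{1. The functor ${\cal L}$.}
Let $V$ be a $\Gamma$-generic framed local system. For a $\circ$-vertex $w$, and for a $\bullet$-vertex $b$ whose edges end at $w_1,\ldots,w_k$, set
$$
L_w:=\F^{a(w)},\qquad L_b:={\rm Ker}\bigl(L_{w_1}\oplus\ldots\oplus L_{w_k}\lra V\bigr).
$$
If $p$ is a cusp of $w$, then $a(w)+[p]$ is the label of a face. So Lemma \ref{ext} gives an isomorphism
\begin{equation}\label{white}
L_w\stackrel{\sim}{\lra}\gr^{a_p(w)}\F_p .
\end{equation}
In particular $L_w$ is a line.

\begin{lemma}\label{black}
The projections $L_b\to L_{w_i}$ are isomorphisms.
\end{lemma}

\begin{proof}
Number the edges at $b$ cyclically, and let $s_i,s_{i+1}$ be the cusps of the edge $bw_i$, where $i\in{\mathbb Z}/k{\mathbb Z}$. The $s_i$ are distinct by Lemma \ref{order}. Put $a=a(b)-[s_1]-\ldots-[s_k]$, and consider the projections
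$$
\lambda_i:\F^a\lra G_i:=\gr^{a_{s_i}}\F_{s_i}.
$$
By (\ref{edge}), the line $L_{w_i}$ lies in $\F^a$, and is killed by $\lambda_j$ for $j\ne i,i+1$. By (\ref{white}), $\lambda_i$ maps it isomorphically onto $G_i$. Hence the composition
$$
L_{w_1}\oplus\ldots\oplus L_{w_{k-1}}\lra\F^a\xrightarrow{(\lambda_1,\ldots,\lambda_{k-1})}G_1\oplus\ldots\oplus G_{k-1}
$$
is triangular with isomorphisms on the diagonal, and so is invertible.

The sum $a+[s_1]+\ldots+[s_{k-1}]=a(b)-[s_k]$ is the label of a face $f$. The second arrow is the restriction of $\rho_{a(f)}$ to the preimage of $G_1\oplus\ldots\oplus G_{k-1}$, so it is an isomorphism. Therefore the first arrow is an isomorphism too. Since $L_{w_k}\subset\F^a$, this shows that $L_b\to L_{w_k}$ is bijective. The other cases follow by cyclic symmetry.
\end{proof}

Taking these projections as parallel transports, we get a $\pi$-equivariant flat line bundle on $\tG$. It descends to a flat line bundle ${\cal L}(V)$ on $\Gamma$.

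\paragraph{2. Proof of Theorem \ref{MT}.}
It remains to see that ${\cal R}$ and ${\cal L}$ are inverse to each other.

Start with a flat line bundle $L$. By Proposition \ref{generic}, the maps $\iota_w$ identify $L$ with ${\cal L}{\cal R}(L)$ at the $\circ$-vertices. At a $\bullet$-vertex $b$, the operator ${\rm K}$ maps $L_b$ to the kernel of $\bigoplus_iL_{w_i}\to V$. This map commutes with the parallel transports to the $w_i$, so it is an isomorphism. Thus $L\simeq{\cal L}{\cal R}(L)$.

Start with a $\Gamma$-generic $V$. The sum of the inclusions $\F^{a(w)}\subset V$ kills the image of ${\rm K}$. So it induces a $\pi$-equivariant map ${\cal R}{\cal L}(V)\to V$, which respects all the filtrations. Take a $\circ$-vertex $w$ on $\gamma_{s,j}$. By Proposition \ref{flag} and (\ref{white}), the line $L_w$ maps isomorphically onto $\gr^j\F_s$ on both sides. So our map is an isomorphism on each $\gr^j\F_s$, and hence an isomorphism of framed local systems.

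Both isomorphisms are natural, which completes the proof. \qed

\section{Triples of flags, monodromy, and density}\label{S4}

\paragraph{1. Triples of flags.}
Let $\bS$ be a triangle, subdivided into $m^2$ small triangles by lines parallel to the sides. Let $\Gamma_m$ be the dual graph, with $\circ$-vertices in the small triangles pointing the same way as $\bS$. Its strands run along the $3m$ rows of small triangles. Two strands cross at most once, and parallel ones do not cross. So $\Gamma_m$ is a $\GL_m$-graph. Its faces correspond to the vertices of the subdivision, and their labels are the barycentric coordinates. Theorem \ref{MT} now gives \cite[Theorem 1.2]{GKo}, over any ring:

\begin{corollary}
Flat line bundles on $\Gamma_m$ are equivalent to triples of flags $({\cal A},{\cal B},{\cal C})$ in a module $V$ for which $V\to V/{\cal A}^a\oplus V/{\cal B}^b\oplus V/{\cal C}^c$ is an isomorphism whenever $a+b+c=m$.
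\end{corollary}

\paragraph{2. Monodromy around a puncture.}
Let $w,b,w'$ be consecutive vertices of $\gamma_{s,j}$. The other neighbours of $b$ have $a_s=j+1$. So the relation at $b$ says that a vector of $L_w$ and its parallel transport to $L_{w'}$ have opposite images in $\gr^j\F_s$. Hence, if $s$ lies over a puncture, the monodromy on $\gr^j\F_s$ is $(-1)^n$ times the monodromy of $L$ along the corresponding zig-zag loop of $\Gamma$, where $2n$ is the length of the loop.

\paragraph{3. Density.}
The open substack in Theorem \ref{MT} is non-empty, since $\Gamma$ carries the trivial line bundle. To give a precise meaning to its density, we use matrix points, as \cite[Section 1.2]{GKo} does for other geometric notions. Let $k$ be an algebraically closed field, and $N\ge1$. Taking $R={\rm Mat}_N(k)$ turns $\X_{m,\bS}$ into the algebraic stack $\X_N$ of rank $mN$ local systems, framed by filtrations with $N$-dimensional quotients. The case $N=1$ is the commutative one.

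\begin{proposition}
The stack $\X_N$ is irreducible. So the image of ${\cal R}$ is dense in $\X_N$ for every $N$.
\end{proposition}

\begin{proof}
Let $G=\GL_{mN}$, and let $Y$ be the variety of such filtrations. Choose an ideal triangulation of $\bS$, with $T$ triangles and $E$ internal edges. A point of $\X_N$ is a point of $[Y^3/G]$ for each triangle, together with an isomorphism between the two induced points of $[Y^2/G]$ for each internal edge. So $\X_N$ is a fibre product of smooth stacks over a smooth stack, and each of its components has dimension at least
$$
d:=T\dim[Y^3/G]-E\dim[Y^2/G].
$$

Stratify $\X_N$ by prescribing for each edge $e$ one of the finitely many $G$-orbits in $Y^2$, of codimension $c_e$. The conditions on any two sides of a triangle are independent. Averaging over the three pairs of sides, the triples in a triangle form a locus of codimension at least $\frac23\sum c_e$, the sum being over its sides. Gluing along an internal edge gives back $c_e$ dimensions, since the stabilizer is larger by that much. An internal edge occurs twice as a side. So the stratum has dimension at most $d-\frac13\sum_ec_e$.

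Hence every component meets the open stratum, where all $c_e=0$. This stratum is irreducible: it is a smooth fibration, with fibres isomorphic to $\GL_N^{mE}$, over an open part of $[Y^3/G]^T$.
\end{proof}

\end{document}
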